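\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Crowding of the Quantum Levels of Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spacing between eigenvalues of the area operator of loop quantum gravity is
usually said to decay like $\exp(-\sqrt a)$ at large area $a$. We show that, for
the complete spectrum, the mean spacing is $\exp(-(C+o(1))a^{2/3})$ with
$C=3\,(4\zeta(3)/\zeta(2))^{1/3}$. This law holds separately in every window of
width $\exp(-a^{2/5}/\log^2a)$, whatever the topology of the surface. In each
window, all but a stretched-exponentially small fraction of the spacings are at
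most $\exp(-(C-\epsilon)a^{2/3})$. For the remaining ones we obtain a bound with
exponent $2/5$. Consequences for black hole radiation and open questions are
discussed.
\end{abstract}

\section{Introduction}

Bohr's correspondence principle draws on a simple fact about hydrogen: its highly
excited levels lie very close together. Quantum geometry needs a fact of the same
kind. Areas have a discrete spectrum \cite{RS,AL}, and yet a large horizon is
expected to radiate almost as a black body. As Bekenstein and Mukhanov observed,
evenly spaced levels would not allow this \cite{BM}. How quickly, then, do the
levels of area approach each other? And do they do so everywhere, or do they gather
in clusters with empty stretches in between?

In his review \cite{A}, Ashtekar answers the first question with the estimate
\begin{equation}\label{old}
\Delta a\le \exp(-\sqrt a)
\end{equation}
for large consecutive eigenvalues, and uses it to reconcile quantized area with
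Hawking's spectrum. (We follow his normalization and set $\ell_P=1$. Other
conventions rescale $a$.) The estimate is stated there without proof. The arguments
for it that we know of count the spin configurations in one part of the spectrum
\cite{BCR,BMV}. Such a count concerns an average, and does not tell us where the
levels lie.

In this article we determine the density of the complete spectrum, and we do so
locally. Put
\[
\kappa=\frac{\zeta(3)}{\zeta(2)},\qquad C=3\,(4\kappa)^{1/3}\approx4.29 ,
\]
and let ${\cal N}(a,L)$ be the number of \emph{distinct} eigenvalues in the window
$[a,a+e^{-L}]$. Logarithms are natural unless a base is shown.

\begin{theorem}
For any surface, open or closed, for all sufficiently large $a$, and for
$2\le L\le a^{2/5}/\log^2a$,
\begin{equation}\label{main}
\log{\cal N}(a,L)=C\,a^{2/3}+O\big(a^{1/3}+L^{5/3}\log^3L\big).
\end{equation}
Moreover, there is a constant $c>0$ such that the spacing above every sufficiently
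large eigenvalue $a$ satisfies
\begin{equation}\label{every}
\Delta a\le\exp\big(-c\,a^{2/5}/\log^{9/5}a\big).
\end{equation}
\end{theorem}

The implied constant is absolute, and the error in (\ref{main}) is $o(a^{2/3})$
throughout the range. Hence the mean spacing in each window is
$\exp(-(C+o(1))a^{2/3})$. The spacings in a window add up to less than $1$.
Therefore, for each $\epsilon>0$,
\begin{equation}\label{new}
\Delta a\le\exp\big(-(C-\epsilon)\,a^{2/3}\big)
\end{equation}
\emph{for all but a fraction $\exp(-(\epsilon-o(1))a^{2/3})$ of the spacings in
every window.} In this sense the exponent $1/2$ in (\ref{old}) is replaced by
$2/3$. Since the mean spacing is known, no bound valid for all spacings can have a
larger exponent, or the same exponent and a constant larger than $C$.

One limitation should be stated at the outset. For the exceptional spacings we
prove only (\ref{every}). This improves on the power law $\Delta a=O(a^{-1/2})$
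derived in \cite{AL}, but it does not establish (\ref{old}) for each individual
spacing.

The discussion has two parts. Section 2 describes the spectrum arithmetically and
gives an asymptotic formula for the number of levels below a given area. Section 3,
which contains the main new argument, shows that these levels reach every narrow
window.

\section{From spins to discriminants}

\subsection{The complete spectrum}

Our starting point is the spectrum found by Ashtekar and Lewandowski \cite{AL}. We
write it in terms of $x=4a$ and the doubled spins $k_1=2j^{(d)}$, $k_2=2j^{(u)}$,
$k_3=2j^{(d+u)}$. The levels are the finite sums over vertices
\begin{equation}\label{spec}
x=\sum_v\sqrt{n_v},\qquad n=2k_1(k_1+2)+2k_2(k_2+2)-k_3(k_3+2).
\end{equation}
At each vertex the $k_i$ are non-negative integers with
$|k_1-k_2|\le k_3\le k_1+k_2$ and $k_3\equiv k_1+k_2 \pmod 2$. If the surface $S$
is open, there is no further condition. If it is closed and does not separate
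space, $\sum_vk_3$ must be even. If it is closed and separates space, both
$\sum_vk_1$ and $\sum_vk_2$ must be even.

Let $\Sigma_S$ be the resulting set of values of $x$, and write $\Sigma$ for the
open case. Let $\Sigma_0$ be the set of finite sums of numbers $\sqrt{8k}$,
$k=1,2,\dots$, with repetitions allowed.

Throughout this section $d$ runs over the integers $3,4,7,8,11,15,19,\dots$ for
which $-d$ is a fundamental discriminant. The positive integers congruent to $0$ or
$3$ modulo $4$ are exactly the numbers $f^2d$ with $f\ge1$, and this representation
is unique. Ansari noticed that the single-vertex eigenvalues are organized by these
discriminants \cite{An}.

\begin{proposition}\label{p1}
The set $\Sigma$ consists of the finite sums $s=\sum_dm_d\sqrt d$ with integers
$m_d\ge0$, and $s$ determines the $m_d$. Call $s$ even or odd according to the
parity of $\sum_dm_dd$. For closed $S$,
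\[
\{s\text{ even}:\ m_3\ge1\}\subset\Sigma_S\subset\{s\text{ even}\}.
\]
For every $S$ we have $0\in\Sigma_S$ and $\Sigma_S+\Sigma_0\subset\Sigma_S$.
\end{proposition}

\begin{proof}
Modulo $4$ we have $2k(k+2)\equiv2k$, so $n\equiv-k_3^2$, which is $0$ or $3$. For
given $k_1,k_2$, the least value of $n$ occurs at $k_3=k_1+k_2$ and equals
$(k_1-k_2)^2+2(k_1+k_2)$. The choices $(k_1,k_2)=(k,k)$ and $(k+1,k)$ give $4k$ and
$4k+3$. So the non-zero vertex contributions are exactly the numbers $f\sqrt d$.
Distinct $d$ have distinct square-free parts, so the $\sqrt d$ are linearly
independent over the rationals \cite{Be}. This proves the first statement.

Modulo $2$ we have
$\sum_vk_3\equiv\sum_vn_v\equiv\sum_vf_vd_v=\sum_dm_dd$. Thus all levels of a
closed surface are even. Conversely, let $s$ be even with $m_3\ge1$, and realize it
using $m_d$ vertices with $n=d$. Then $\sum k_1\equiv\sum k_2\pmod2$. At one vertex
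with $n=3$ we may choose $(k_1,k_2)$ to be $(1,0)$ or $(0,1)$, and one of these
choices makes both sums even.

Finally, the vertex $(2k,2k,4k)$ has $n=8k$, and adding it changes no parity.
\end{proof}

As a check, one can list by hand the sums of one, two, three and four numbers
$\sqrt d$ that are less than $8$. There are $21+44+28+5=98$ of them, which is the
number of non-zero eigenvalues with $a<2$ quoted in \cite{A}.

\subsection{Counting the levels}

By Proposition \ref{p1}, distinct levels correspond one-to-one to the states of a
free Bose gas with one-particle energies $\sqrt d$. Define
\[
\Phi(b)=-\sum_d\log\big(1-e^{-b\sqrt d}\big),\qquad
W(x)=\min_{b>0}\,\big(bx+\Phi(b)\big).
\]
The minimum is attained at the solution $\beta=\beta(x)$ of $-\Phi'(\beta)=x$. Let
$N_S(x)$ and $N(x)$ count the elements of $\Sigma_S$ and $\Sigma$ in $[0,x]$.

\begin{proposition}\label{p2}
Let $\chi_S=1$ for open $S$ and $\chi_S=1/2$ for closed $S$. As $x=4a\to\infty$,
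\begin{equation}\label{count}
N_S(x)\sim\chi_S\,\frac{\beta\,e^{W(x)}}{\sqrt{12\pi\kappa}},\qquad
\beta\sim\Big(\frac{2\kappa}{x}\Big)^{1/3},\qquad
W(x)=Ca^{2/3}+O(a^{1/3}).
\end{equation}
\end{proposition}

\begin{proof}
There are $u/2+O(1)$ numbers $f^2d\le u$. By M\"obius inversion, the number $D(v)$
of $d$ with $\sqrt d\le v$ is $v^2/(2\zeta(2))+O(v)$. Insert this in
$\Phi(b)=\int_0^\infty b\,D(v)(e^{bv}-1)^{-1}dv$ and in the first two derivatives
of this integral. As $b\to0$ we get
\[
\Phi=\kappa b^{-2}+O(b^{-1}),\qquad
-\Phi'=2\kappa b^{-3}+O(b^{-2}),\qquad
\Phi''=6\kappa b^{-4}+O(b^{-3}).
\]
The minimum of $bx+\kappa b^{-2}$ is $3(\kappa/4)^{1/3}x^{2/3}=Ca^{2/3}$. The
statements about $\beta$ and $W$ follow.

We now use Khinchin's probabilistic form of the saddle point method. Let $X$ take
the value $s\in\Sigma$ with probability $e^{-\beta s-\Phi(\beta)}$, so that the
$m_d$ are independent geometric variables. Then $Y=\beta(X-x)$ has mean zero and
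variance $V=\beta^2\Phi''(\beta)\sim6\kappa\beta^{-2}$, and
\begin{equation}\label{tilt}
N(x)=e^{W(x)}\,\E\big[e^Y1_{Y\le0}\big].
\end{equation}
Writing $y=\beta f\sqrt d$, we have
\[
\log\E e^{iuY}=\sum_{d,\,f\ge1}\frac{e^{-y}}f\big(e^{iuy}-1-iuy\big)
=-\tfrac12Vu^2+O(V|u|^3),
\]
because $\sum_{n\ge1}(\beta\sqrt n)^3e^{-\beta\sqrt n}=O(\beta^{-2})$. Every term
of the sum has non-positive real part. Fix $U\ge1$ and keep only the terms with
$f=1$ and $y\le1/U$. For large $x$ this gives $|\E e^{iuY}|\le e^{-c_UVu^2}$ on
$|u|\le U$, with $c_U>0$.

Fourier inversion and dominated convergence now show that
$\sqrt{2\pi V}\,\E G(Y)\to\int G$ for every continuous integrable $G$ whose Fourier
transform has compact support. The function $e^y1_{y\le0}$ lies between two such
functions whose integrals differ by as little as we please \cite{GV}. So
(\ref{tilt}) gives $N(x)\sim e^{W(x)}/\sqrt{2\pi V}$, which is the claim for open
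$S$.

Since $W'=\beta\to0$, we have $N(x-\sqrt3)\sim N(x)$. The number of levels up to
$x$ with $m_3=0$ is $N(x)-N(x-\sqrt3)$, and is therefore $o(N(x))$. The injection
$s\mapsto s+\sqrt3$ reverses parity, so the numbers of even and odd levels up to
$x$ differ by at most this same amount. Proposition \ref{p1} now gives
$N_S(x)\sim N(x)/2$ for closed $S$.
\end{proof}

Topology is known to affect the lowest eigenvalue \cite{A,AL}. We see that it also
leaves a trace at large areas: a closed surface has asymptotically half as many
levels as an open one.

\subsection{Historical remarks}

The exponent $1/2$ comes from the eigenvalues $a=\sum\sqrt{j(j+1)}$, which arise
when edges simply pass through the surface. Barreira, Carfora and Rovelli compared
these with the partitions of an integer \cite{BCR}. Barbero, Margalef-Bentabol and
Villase\~nor then showed that the number of multisets of spins with area at most
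$a$ is asymptotic to $e^{2\pi\sqrt{a/3}}/(4\sqrt6\,a)$ \cite{BMV}. In that sector a
single vertex offers of order $v$ values below $v$. In the complete spectrum it
offers of order $v^2$, and this is why the exponent changes. The complete spectrum
was studied numerically by Helesfai and Bene \cite{HB}, who fitted the count of its
lowest levels by an exponential in $a$. Proposition \ref{p2} shows that this fit
cannot persist.

In number theory, Wine used a product over square-free integers to derive formulas
and estimates for the number of distinct sums of square roots \cite{W}. The ratio
$\zeta(3)/\zeta(2)$ already appears in his work. Steinerberger, Iyer and Korsky
bounded the gaps between such sums modulo $1$ when the number of summands is fixed
\cite{St,I,K}. For our purpose the number of summands must grow as a power of the
area, so a different argument is needed.

\section{Levels in narrow windows}

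\subsection{General strategy}

Proposition \ref{p2} would be compatible with all the levels lying extremely close
to one arithmetic progression. Clustering of this kind is limited by the following
statement.

\begin{proposition}\label{p3}
There is an absolute constant $K$ with the following property. If $L\ge2$ and
$y\ge y_L:=KL^{5/2}\log^{9/2}L$, then the interval $[y,y+e^{-L}]$ meets
$\Sigma_0$.
\end{proposition}

Thus a small part of the area suffices to steer the total into any prescribed
window. The rest of the area remains free, and supplies the large number of levels.

\begin{proof}[Proof of the Theorem]
Put $x=4a$. In the stated range of $L$ we have $y_L=O(x/\log^{1/2}x)$. Take any
$s\in\Sigma_S$ with $s\le x-y_L$, and choose the integer $k\ge0$ for which
$x-s-k\sqrt8\in[y_L,y_L+\sqrt8)$. By Proposition \ref{p3} there is $u\in\Sigma_0$
with $u\le y_L+3$ such that
\[
s'=s+k\sqrt8+u\in[x,x+e^{-L}].
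\]
By Proposition \ref{p1}, $s'\in\Sigma_S$. The triple $(s',k,u)$ determines $s$, and
$k$ takes at most $x$ values. Hence
\[
\frac{N_S(x-y_L)}{x\,N(y_L+3)}\le{\cal N}(a,L)\le N(x+1).
\]
By Proposition \ref{p2}, the logarithm of each outer expression is
$Ca^{2/3}+O(a^{1/3}+y_L^{2/3})$. This is (\ref{main}).

For (\ref{every}), take $L=c\,a^{2/5}/\log^{9/5}a$ with $c$ so small that
$y_L\le x$. Then apply Proposition \ref{p3} to all $y>x$, using
$\Sigma_0\subset\Sigma_S$.
\end{proof}

It remains to prove Proposition \ref{p3}. The obstruction to it would be an
abundance of integers $t$ for which the numbers $t\sqrt n$ are all close to
integers. We first show that the shifts of a signed sum of square roots pass
through every order of magnitude. We then use this to control the lattice formed by
the possible obstructions. Finally, a random walk converts that control into short
sums with positive coefficients.

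\subsection{Sums that skip no scale}

On the plane cut along $(-\infty,0]$, let
\[
h(z)=2\sqrt{z+1}-\sqrt z-\sqrt{z+2}
=\frac{2}{(\sqrt z+\sqrt{z+1})(\sqrt{z+1}+\sqrt{z+2})(\sqrt z+\sqrt{z+2})}.
\]
The three roots lie in a common quadrant, where $|u+v|^2\ge|u|^2+|v|^2$. This gives
\begin{equation}\label{hb}
|h(z)|\le\sqrt2\,\max(1,|z+1|)^{-3/2},\qquad
\sum_{j\ge0}|h(z+j)|\le2\sqrt2\,\big(1+\zeta(3/2)\big)<11 .
\end{equation}
The next lemma is in the spirit of the estimates of Borwein, Erd\'elyi and K\'os
for polynomials with bounded coefficients \cite{BEK}.

\begin{lemma}\label{l1}
Let $F(z)=\sum_{j\ge0}b_jh(z+j)$ be a finite sum with $b_j\in\{0,\pm1\}$ and
$b_0\ne0$. For $0<\lambda\le1/15$, the equation $|F(\xi)|=\lambda$ has a largest
positive solution $\xi$, and
\[
\lambda/2\le|F(y)|\le\lambda\qquad\text{for }\ \xi\le y\le\xi+10^{-6}.
\]
\end{lemma}

\begin{proof}
Put $g(z)=\sqrt{z+1}-\sqrt z$, so that $h(z)=g(z)-g(z+1)$, which is positive for
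$z>0$. At $z_0=1/100$ the sum over $j\ge1$ telescopes, and
\[
|F(z_0)|\ge g(z_0)-2g(z_0+1)>0.9-2(\sqrt2-1)>1/15 .
\]
Since $F(y)\to0$ as $y\to\infty$, the solution $\xi$ exists. It satisfies
$\xi>z_0$, and $|F|\le\lambda$ on $[\xi,\infty)$.

In the strip $|{\rm Re}\,v|<\pi/2$ we have ${\rm Re}\cos v>0$. So $F(\xi\cos^2v)$
is holomorphic there and bounded by $11$. On the imaginary axis it is bounded by
$\lambda$. With $H=\log(11/\lambda)$, the three-lines theorem gives
\begin{equation}\label{three}
|F(\xi\cos^2v)|\le\lambda\exp\big(2H|{\rm Re}\,v|/\pi\big).
\end{equation}
Take $v=\pi/2-\arcsin\sqrt{z_0/\xi}$. Then $1/15\le11\exp(-H/(5\pi\sqrt\xi))$, and
so
\[
H\le5\pi\sqrt\xi\,\log165<81\sqrt\xi .
\]
Next let $|z-\xi|\le1/200$. Then $z=\xi\cos^2v$ with $v=\arcsin\sqrt{1-z/\xi}$, and
$|v|\le\frac\pi2(200\xi)^{-1/2}$. By (\ref{three}),
$|F(z)|\le\lambda e^{81/\sqrt{200}}<e^6\lambda$. Cauchy's estimate now gives
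$|F'|\le400e^6\lambda<2\cdot10^5\lambda$ within distance $1/400$ of $\xi$. The
claim follows.
\end{proof}

The point of the lemma is that the length $10^{-6}$ depends neither on $\lambda$
nor on the coefficients.

\subsection{A lattice with no dense part}

From now on $r$ is a sufficiently large integer, and
\[
q=10^6,\qquad J=\lceil4r^2\log r\rceil,\qquad M=4qJ,\qquad\varepsilon=2^{-r/8},
\]
\[
\tau=10\big(\log(M+1)+2\big),\qquad
\eta=\big(2048\,\pi\tau^2\log_2(8M)\big)^{-1/2}<1/8 .
\]
In $\R^{M+1}$, with standard basis $e_0,\dots,e_M$, consider the lattice
\[
\Lambda=\big\{(\varepsilon^4t,\ t\sqrt1-p_1,\ \dots,\ t\sqrt M-p_M):\
t,p_1,\dots,p_M\in\Z\big\}.
\]
The determinant of a lattice means its covolume in its own linear span.

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} in
the following form. \emph{If a Euclidean lattice $\Gamma$ has rank at most $M+1$,
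and all its non-zero sublattices have determinant at least $1$, then}
\begin{equation}\label{RM}
\sum_{v\in\Gamma\setminus\{0\}}e^{-\mu\pi\tau^2|v|^2}\le2^{-\mu}
\qquad(\mu\ge1).
\end{equation}
Their theorem gives the case $\mu=1$. The general case follows from
$\sum y_i^\mu\le(\sum y_i)^\mu$.

\begin{lemma}\label{l2}
Every sublattice of $\Lambda$ of rank $k\ge1$ has determinant at least $\eta^k$.
\end{lemma}

The proof develops a pigeonhole argument that Thue and Pisot used for a single
sequence close to the integers (see \cite{Sa}). Here we must treat a whole lattice
of such sequences at once.

\begin{proof}
Choose a non-zero sublattice $\Gamma$ that minimizes $\delta=(\det\Gamma)^{1/k}$,
where $k$ is its rank. The minimum exists because only finitely many sublattices
have determinant below a given bound. Suppose that $\delta<\eta$.

\emph{Step 1: the dual lattice is sparse.} Let $\Gamma^*$ be the dual of $\Gamma$
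within its span. A primitive sublattice $\Gamma'\subset\Gamma^*$ of rank $j$
satisfies
\[
\det\Gamma'=\frac{\det(\Gamma\cap\Gamma'^\perp)}{\det\Gamma}
\ge\frac{\delta^{k-j}}{\delta^k}=\delta^{-j}.
\]
Thus (\ref{RM}) applies to $\delta\Gamma^*$, and non-zero vectors of $\Gamma^*$
have length at least $1/\delta$. On the span of $\Gamma$ define the norm
\[
|v|_*=\sup_{u\in\Gamma^*\setminus\{0\}}\frac{|\langle v,u\rangle|}{|u|^2}.
\]
Then $|v|_*\le\delta|v|$, and $|u|_*\ge1$ for every non-zero $u\in\Gamma^*$.

\emph{Step 2: a forbidden scale.} Let $\Pi$ be the orthogonal projection onto the
span of $\Gamma$. Put $w=\varepsilon^{-4}\Pi e_0$ and $\rho=|w|_*$. For an integer
vector $c=\sum_{n=1}^Mc_ne_n$, put
\[
\theta(c)=\sum_nc_n\sqrt n,\qquad u(c)=\theta(c)\,w-\Pi c .
\]
The inner product of $u(c)$ with the element of $\Gamma$ labelled by $(t,p)$ is the
integer $\sum c_np_n$. So $u(c)\in\Gamma^*$. According as $u(c)$ is zero or not, we
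obtain the alternative
\begin{equation}\label{alt}
|\Pi c|_*\le\tfrac18\quad\Longrightarrow\quad
\rho\,|\theta(c)|\le\tfrac18\ \text{ or }\ \rho\,|\theta(c)|\ge\tfrac78 .
\end{equation}

This applies to each $c=e_n$ with $n\ge1$, because $\delta<1/8$. If all the
$u(e_n)$ vanished, $\Gamma$ would consist of integer multiples of
$(\varepsilon^4,\sqrt1,\dots,\sqrt M)$, and we would have $\delta>1$. Hence
$\rho\sqrt n\ge7/8$ for some $n$. Consecutive terms of the sequence $\rho\sqrt n$
have ratio at most $\sqrt2$, so the sequence cannot jump over the interval
$(1/8,7/8)$. Since also $\rho\le|w|$, we conclude that
\begin{equation}\label{rho}
7/8\le\rho\le\varepsilon^{-4}=2^{r/2}.
\end{equation}

\emph{Step 3: random signs have small norm.} For $\sigma\in\{\pm1\}^J$ and each of
the $M+1$ integers $m\in[-qJ,3qJ]$, let
\[
v_m(\sigma)=\sum_{j=0}^{J-1}\sigma_j\,e_{m+qj},
\]
where terms with $m+qj\le0$ are omitted. Take $\sigma$ uniformly at random. For
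$u\in\Gamma^*\setminus\{0\}$, Hoeffding's inequality gives
\[
\Pr\Big(|\langle v_m(\sigma),u\rangle|>\frac{|u|^2}{32}\Big)\le2e^{-|u|^2/2048}
\le2\exp\big(-\log_2(8M)\,\pi\tau^2|\delta u|^2\big).
\]
By (\ref{RM}), the sum of these probabilities over $u$ and $m$ is at most
$2(M+1)/(8M)\le1/2$. So at least $2^{J-1}$ sign vectors satisfy
\begin{equation}\label{good}
|\Pi v_m(\sigma)|_*\le1/32\qquad\text{for all }m .
\end{equation}

\emph{Step 4: reaching the forbidden scale.} The moments $\sum_j\sigma_jj^l$, for
$0\le l<r$, are integers of modulus at most $J^r$. They take at most $(3J)^{r^2}$
joint values. This is less than $2^{J-1}$ for large $r$, since $2/\log2<4$. Hence
two distinct vectors $\sigma,\sigma'$ satisfying (\ref{good}) have the same
moments.

Let $j_0$ be the first index at which they differ. Put
$b_j=(\sigma_{j_0+j}-\sigma'_{j_0+j})/2$ for $0\le j<J-j_0$, and form $F$ as in
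Lemma \ref{l1}. Then $\sum_jb_jp(j)=0$ for every polynomial $p$ of degree less than
$r$. For real $y\ge2J$, the function $h$ is bounded by $\sqrt2$ on the disc
$|z-y|<2J$. Its Taylor polynomial of degree $r-1$ at $y$ therefore approximates
each $h(y+j)$ to within $2\sqrt2\cdot2^{-r}$. It follows that
\[
|F(y)|\le3J\,2^{-r}\qquad(y\ge2J).
\]

Take $\lambda=1/(2000\rho)$. By (\ref{rho}), $3J2^{-r}<\lambda\le1/15$ for large
$r$. So the point $\xi$ of Lemma \ref{l1} is less than $2J$, and there is an
integer $\nu\in[1,2qJ]$ with
\[
\lambda/2\le|F(\nu/q)|\le\lambda .
\]
Write $\Delta_l=(v_l(\sigma)-v_l(\sigma'))/2$, put $m=\nu-qj_0$, and consider the
integer vector
\[
c=2\Delta_{m+q}-\Delta_m-\Delta_{m+2q}.
\]
All three indices lie in $[-qJ,3qJ]$, so (\ref{good}) gives $|\Pi c|_*\le1/8$. On
the other hand, $\Delta_{m+lq}=\sum_jb_je_{\nu+q(j+l)}$ for $l=0,1,2$. Hence
$\theta(c)=\sqrt q\,F(\nu/q)=1000\,F(\nu/q)$, and
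$1/4\le\rho|\theta(c)|\le1/2$. This contradicts (\ref{alt}).
\end{proof}

\subsection{From signed sums to areas}

Let $\|y\|$ denote the distance from $y$ to the nearest integer, and put
$\alpha=3\pi\tau^2/\eta^2=O(\log^5r)$. By Lemma \ref{l2} we may apply (\ref{RM}) to
$\eta^{-1}\Lambda$, with $\mu=3$. For each integer $t$ with
$0<|t|\le\varepsilon^{-2}$, keep only a vector in which each $p_n$ is a nearest
integer to $t\sqrt n$. This gives
\begin{equation}\label{fourier}
\sum_{0<|t|\le\varepsilon^{-2}}\exp\Big(-\alpha\sum_{n\le M}\|t\sqrt n\|^2\Big)
\le\frac{e^{\alpha\varepsilon^4}}8\le\frac14 .
\end{equation}
As we shall see, this makes a random walk with steps $\pm\sqrt n$ spread over the
circle in about $r^2$ steps. The Chebyshev polynomial method of Carne \cite{Ca}
then shows that about $r^{3/2}$ well-chosen steps are enough to come close to any
given point.

\begin{lemma}\label{l3}
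There is an integer $R=O(r^{3/2}\log^3r)$ such that every point of $\R/\Z$ is
within $\varepsilon$ of a sum of at most $R$ terms $\pm\sqrt n$ with $n\le M$.
\end{lemma}

\begin{proof}
Consider the walk on $\R/\Z$ that stays put with probability $1/2$, and otherwise
moves by one of the $2M$ steps $\pm\sqrt n$, chosen uniformly. Its transition
operator $P$ is a self-adjoint contraction on $L^2(\R/\Z)$. The eigenvalue on
$e^{2\pi ity}$ is
\[
\varphi(t)=\frac1M\sum_{n\le M}\cos^2(\pi t\sqrt n),\qquad
0\le\varphi(t)\le\exp\Big(-\frac1M\sum_{n\le M}\|t\sqrt n\|^2\Big).
\]
Put $T=\lceil\alpha M\rceil=O(r^2\log^6r)$ and $R=\lceil\sqrt{rT}\,\rceil$. Let
$\psi_y=\varepsilon^{-1}1_{[y,y+\varepsilon]}$. Its squared $L^2$ norm is
$1/\varepsilon$, and its Fourier coefficients have modulus at most
$\min(1,1/(\pi\varepsilon|t|))$. Parseval's identity and (\ref{fourier}) give, for
every $y$,
\begin{equation}\label{mix}
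\langle\psi_y,P^T\psi_0\rangle\ge1-\frac14-\sum_{|t|>\varepsilon^{-2}}
\frac1{(\pi\varepsilon t)^2}\ge\frac12 .
\end{equation}

Let $Z$ be a sum of $T$ independent random signs, and let $Q_j$ be the Chebyshev
polynomial defined by $Q_j(\cos\vartheta)=\cos j\vartheta$. The identity
$\cos^T\vartheta=\E\cos Z\vartheta$ gives $P^T=\E\,Q_{|Z|}(P)$. Each $Q_j(P)$ has
operator norm at most $1$, and $\Pr(|Z|>R)\le2e^{-R^2/2T}\le2e^{-r/2}$. So the
terms with $|Z|>R$ contribute at most $2e^{-r/2}/\varepsilon<1/2$ to (\ref{mix}).

The remaining terms form a polynomial in $P$ of degree at most $R$. Hence
$\langle\psi_y,P^l\psi_0\rangle\ne0$ for some $l\le R$. This means that $y$ is
within $\varepsilon$ of a sum of $l$ steps of the walk.
\end{proof}

Vertices can only add area, so the minus signs must still be removed. We do this by
iterating Ruzsa's triangle inequality \cite{TV}, which costs only a factor
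$O(\log r)$.

\begin{proof}[Proof of Proposition \ref{p3}]
Let $A\subset\R/\Z$ consist of the points $u+e$, where $0\le e\le\varepsilon$ and
$u$ is a sum of at most $R$ terms $+\sqrt n$ with $n\le M$. Lemma \ref{l3} says
that $A-A=\R/\Z$. Write $|\cdot|$ for Lebesgue measure, and let $B\subset\R/\Z$ be
compact. Any $y$ can be written as $y_1-y_2$ with $y_1,y_2\in A$, and then
$(A+B)\cap(A+B+y)$ contains $y_1+B$. Integrating over $y$ gives
\[
|A+B|^2\ge|B| .
\]
By induction, the $j$-fold sum $A_j=A+\dots+A$ has measure at least
$\varepsilon^{2^{1-j}}$. For $j=\lceil\log_2r\rceil$ this is at least
$2^{-1/4}>1/2$. So $A_j$ meets $y-A_j$ for every $y$, that is, $A_{2j}=\R/\Z$.

Thus every real $y$ can be written as $u+e+k$, where $u\le2jR\sqrt M$ is a sum of
square roots, $0\le e\le2j\varepsilon\le1$, and $k\in\Z$. If $y\ge2jR\sqrt M+1$,
then $k\ge0$, so $k$ is a sum of copies of $\sqrt1$. For these $y$, the interval
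$[y-2j\varepsilon,y]$ contains a sum of square roots of positive integers.

Now multiply by $\sqrt8$. Every closed interval of length $2\sqrt8\,j\varepsilon$
that lies to the right of
\[
\sqrt8\,\big(2jR\sqrt M+1\big)=O(r^{5/2}\log^{9/2}r)
\]
meets $\Sigma_0$. Given $L\ge2$, take $r=\lceil20L\rceil+r_0$ with $r_0$ a large
absolute constant. Then $2\sqrt8\,j\varepsilon\le e^{-r/20}\le e^{-L}$, and the
threshold is $O(L^{5/2}\log^{9/2}L)$.
\end{proof}

This completes the proof of the Theorem.

\subsection{Physical consequences}

In the picture of \cite{A}, a black hole radiates by passing from one eigenvalue of
its horizon area to a lower one. By the first law, a bounded drop $\Delta$ in area
corresponds to a frequency $\omega\simeq T_H\Delta/4$, where $T_H$ is the Hawking
temperature. An average level spacing does not guarantee that such a transition is
available near a prescribed frequency. The Theorem does. From \emph{every}
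sufficiently large level $a$, and within any bounded range of $\omega/T_H$, each
band of width $T_H\exp(-a^{2/5}/\log^2a)$ contains $\exp((C+o(1))a^{2/3})$ distinct
transition frequencies.

This conclusion is kinematical, since intensities and selection rules depend on the
dynamics. It also concerns the complete spectrum (\ref{spec}). Horizon models that
keep only the eigenvalues $\sum\sqrt{j(j+1)}$ have $\exp(O(\sqrt a))$ levels below
$a$, and so retain a vanishing fraction of those counted here.

\subsection{Open directions}

The mean spacing is now known, but the largest spacing is not. By the Theorem, the
largest spacing in $[a,a+1]$ lies between $\exp(-(C+o(1))a^{2/3})$ and
$\exp(-a^{2/5-o(1)})$. The loss in our argument is easy to locate. Step 4 of Lemma
\ref{l2} uses about $r^2$ square roots to gain $r$ binary digits of cancellation,
whereas a count of the available sums suggests that about $r$ should suffice. It is
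natural to conjecture that the largest spacing also has exponent $2/3$. Any uniform
bound with exponent above $1/2$ would establish (\ref{old}) for every sufficiently
large eigenvalue.

\end{document}
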